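\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\iterPhi}[1]{\Phi^{\circ #1}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The threshold for eventual greediness]{The threshold for eventually greedy best Egyptian underapproximations of rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and Tang proved that the best Egyptian underapproximations of a positive rational number are eventually greedy. We determine how late this can happen. If $p/q\leq1$, then the best underapproximation with $p-1$ terms leaves a unit fraction as its error, and all later best underapproximations are its greedy extensions, whether or not denominators may repeat. The index $p-1$ is optimal for every $p$. Even if one only asks for greedy extensions, the largest threshold among fractions with numerator $p$ is $p-O(1)$, as we show by a $5$-adic construction. We also give explicit thresholds for rationals larger than $1$, and prove that all but finitely many fractions with a given numerator have unique best underapproximations of every length.
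\end{abstract}

\maketitle

\section{Introduction}

An \emph{Egyptian underapproximation} of a number $\lambda>0$ is a finite sum of unit fractions that stays strictly below $\lambda$. The simplest way to produce one is \emph{greedy}: keep adding the largest unit fraction that still fits. For $\lambda=1$ this gives the Sylvester denominators $2,3,7,43,\ldots$, and Curtiss \cite{Curtiss} and Takenouchi \cite{Takenouchi} showed that no other sum with the same number of terms comes as close to $1$; see also Soundararajan \cite{Soundararajan}. Erd\H{o}s \cite{Erdos} treated all unit fractions. Nathanson \cite[Theorem~5]{Nathanson} treated the fractions $p/q\leq1$ with $p\mid q+1$, and Chu \cite[Theorem~1.12]{Chu} those with $q$ odd and $p\mid q+2$. In general the greedy sum can be beaten, as in Chu's example
\[
\frac14+\frac1{17}<\frac15+\frac19<\frac5{16}.
\]

Erd\H{o}s and Graham \cite[p.~31]{ErdosGraham} asserted that for rational $\lambda$ such failures are temporary: from some length $n_0$ on, each best underapproximation should be the greedy extension of the previous one. This was posed as an open problem by Graham \cite{Graham} and Nathanson \cite{Nathanson}, and recently proved by Kova\v{c} and Tang \cite[Theorem~1]{KT}. By contrast, almost no real number has this property \cite{Kovac}. The number $n_0$ in \cite{KT} comes from a maximizer of a Bellman function, and no bound for it is stated there. Our purpose is to find its true size.

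We use the notation of \cite{KT}. Let $R_n^{\leq}(\lambda)$ be the largest sum $\sum_{i=1}^n1/x_i<\lambda$ with integers $2\leq x_1\leq\cdots\leq x_n$, and let $R_n^{<}(\lambda)$ be the largest such sum with $2\leq x_1<\cdots<x_n$. These maxima exist because every sequence in $\mathbb N^n$ has a coordinatewise nondecreasing subsequence. A tuple attaining the maximum is called \emph{maximizing}. With $\sigma$ standing for $\leq$ or $<$, put $R_0^\sigma=0$ and
\[
E_n^\sigma(\lambda):=\lambda-R_n^\sigma(\lambda).
\]
The greedy denominator for $u\in(0,1]$ is $G(u)=\lfloor1/u\rfloor+1$. It turns the error $1/T$ into $1/\Phi(T)$, where
\[
\Phi(t):=t(t+1).
\]
We write $\iterPhi{j}$ for the $j$th iterate of $\Phi$.

We say that $\lambda$ is \emph{settled at} $N\geq0$ in the convention $\sigma$ if there is a positive integer $T_0$ such that the numbers $T_m:=\iterPhi{m}(T_0)$ satisfy the following conditions.
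\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $E^\sigma_{N+m}(\lambda)=1/T_m$ for every $m\geq0$.
\item\label{S2} For $m\geq2$, every maximizing $(N+m)$-tuple contains the denominators $T_1+1,\ldots,T_{m-1}+1$.
\end{enumerate}
A number settled at $N$ is also settled at every larger index.

\begin{theorem}\label{thm:main}
A positive reduced fraction $\lambda=p/q$ is settled at $N$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda\leq1$, the convention is arbitrary, and $N=\ell$ is the least nonnegative integer such that $p\mid q+\ell$. In particular, $\lambda$ is settled at $p-1$.
\item $\lambda>1$, repetitions are allowed, and $N=q+2\lfloor\lambda\rfloor-2$. This is at most $p-1$ unless $\lambda$ is an integer.
\item $\lambda>1$, the denominators are distinct, and $N=K+g+1$. Here $K$ is the largest integer with $\sum_{i=2}^K1/i<\lambda$, and
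\[
g:=q\,K!\,\Bigl(\lambda-\sum_{i=2}^K\frac1i\Bigr)\leq\frac{q\,K!}{K+1}.
\]
\end{enumerate}
In each case, appending $T_0+1,\ldots,T_{m-1}+1$ to any maximizing $N$-tuple gives a maximizing $(N+m)$-tuple.
\end{theorem}

Together with the classical result for unit fractions, this yields \cite[Theorem~1]{KT} with $n_0=\max\{N,1\}$. Our proof does not use that theorem.

The greedy algorithm itself reaches a unit fraction error within $\ell$ steps \cite[Proposition~1.6]{Chu}. Part (i) says that the best underapproximations obey the same bound, although they need not be nested before that point. For $\ell=1$ we recover the optimality in Nathanson's theorem. For $\ell=2$ the greedy two-term sum is best by \cite[Theorem~1.3]{Chu}, so the greedy sums of all lengths are best. This extends the optimality in \cite[Theorem~1.12]{Chu} to even $q$.

For $\lambda\leq1$ we shall see that $R_n^{\leq}(\lambda)=R_n^{<}(\lambda)$, so the superscripts can be dropped. There are two natural thresholds. Let $n_1(\lambda)$ be the least $N$ for which \ref{S1} holds, and let $n_0(\lambda)$ be the least $N\geq0$ such that
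\[
R_{n+1}(\lambda)=R_n(\lambda)+\frac1{G(E_n(\lambda))}\quad\text{for all }n\geq N.
\]
The latter is the threshold in the problem of Erd\H{o}s and Graham. Theorem~\ref{thm:main} gives
\[
n_0(p/q)\leq n_1(p/q)\leq\ell\leq p-1.
\]

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_0$ such that the following statements hold for every $p\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are infinitely many $q\equiv1\pmod p$ with $n_1(p/q)=p-1$.
\item There are infinitely many $q\equiv1\pmod p$ with $n_0(p/q)\geq p-c_0$.
\end{enumerate}
\end{theorem}

Thus, over all fractions $p/q\leq1$ with a given numerator,
\[
\max_q n_1(p/q)=p-1,\qquad \max_q n_0(p/q)=p-O(1).
\]
Part (a) uses the familiar worst case of the greedy algorithm, in which the numerator drops by one at each step; compare \cite{Mays} and \cite{Chu}. Part (b) is harder, because the greedy algorithm must be optimal for a long time and then fail. The inequality $n_0(p/q)\leq p-1$ can also be an equality.

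\begin{example}\label{ex:five}
If $q\equiv241\pmod{360}$ is sufficiently large, then $n_0(5/q)=4$.
\end{example}

Li and Tang \cite[Problem~5.2]{LiTang} asked which rationals have a unique maximizing tuple of every length. This is also the hypothesis of \cite[Corollary~3]{KT}, on the fastest growing unit fraction series with a given sum. It can now be decided by a finite computation, and for a fixed numerator it fails only finitely often.

\begin{theorem}\label{thm:unique}
Let $p/q\leq1$ be reduced and let $\ell$ be as in Theorem~\ref{thm:main}. If the maximizing $n$-tuple is unique for every $n\leq\ell+1$, then it is unique for every $n$. For each fixed $p$, this is the case for all sufficiently large $q$, in both conventions.
\end{theorem}

We do not determine the bounded difference $p-\max_qn_0(p/q)$, and we make no claim of optimality for parts (ii) and (iii) of Theorem~\ref{thm:main}. The question of Erd\H{o}s and Graham about algebraic irrationals is not resolved here.

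\section{Scheme of the proof of Theorem~\ref{thm:main}}

Two ingredients are taken from \cite{KT}: an induction on the unreduced numerator of the remainder, and a comparison with trajectories having real denominators. The comparison goes back to Soundararajan \cite{Soundararajan}. What is new is that we compare with a trajectory whose numerator decreases by one at every step. This forces an optimal trajectory to descend at least at that speed.

\subsection{Dynamics of the numerators}
Let $u=P/Q$, not necessarily reduced, and let $x_1,\ldots,x_n$ be positive integers with reciprocal sum below $u$. For $0\leq j\leq n$ put
\[
u_j:=u-\sum_{i=1}^j\frac1{x_i},\qquad Q_j:=Qx_1\cdots x_j,\qquad C_j:=Q_ju_j.
\]
The $C_j$ are positive integers, $C_0=P$, and
\begin{equation}\label{eq:recursion}
x_j=\frac{Q_{j-1}+C_j}{C_{j-1}},\qquad Q_j=Q_{j-1}x_j.
\end{equation}
If $u_{j-1}\leq1$, then $x_j$ is greedy exactly when $C_j\leq C_{j-1}$. With $\rho_j:=x_ju_{j-1}=1+C_j/Q_{j-1}$ we have $Q_j=\rho_jQ_{j-1}^2/C_{j-1}$. Iterating gives
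\begin{equation}\label{eq:weight}
\frac1{u_n}=\frac{Q^{2^n}}{P^{2^{n-1}}W}\prod_{j=1}^n\rho_j^{2^{n-j}},
\qquad
W:=C_n\prod_{j=1}^{n-1}C_j^{2^{n-1-j}}.
\end{equation}
We call $W$ the \emph{weight} of $(C_1,\ldots,C_n)$. It is a monomial of total degree $2^{n-1}$.

For large $Q$, formula \eqref{eq:weight} suggests that a maximizing tuple should minimize the weight. If $u<1$ is not a unit fraction, the greedy choice gives $C_1=\ell$ and keeps all later numerators at most $\ell$. Any other choice gives $C_1>2\ell$. Later numerators enter $W$ with geometrically decreasing exponents, so a slow descent should not be able to repair this loss. Lemma~\ref{lem:descent} makes this precise: for a suitably normalized maximizing tuple there is an index $j\geq1$ with
\[
C_j+j\leq\ell+1.
\]
By induction, the remainder $u_j$ is settled at $C_j-1$. Hence $u$ is settled at $j+C_j-1\leq\ell$.

\subsection{Construction of the margin function}
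We need to know how large a lead suffices to stay ahead of a trajectory whose numerators are $\beta,\beta-1,\ldots,1,1,\ldots$. Define
\[
\kappa(1):=1,\qquad
\kappa(\beta):=\min\Bigl\{\frac32,\,1+\frac5{3\beta}\Bigr\}\quad\text{for integers }\beta\geq2.
\]

\begin{lemma}\label{lem:margin}
Let $\beta$ be a positive integer, $\beta'=\max\{\beta-1,1\}$, and $t\geq12$. Then
\[
\Phi\bigl(\kappa(\beta)t\bigr)\geq\kappa(\beta')\Bigl(t+\frac{\beta}{\beta'}\,t^2\Bigr).
\]
\end{lemma}

\begin{proof}
For $\beta=1,2,3,4$, the left side minus the right side equals $0$, $t^2/4+t/2$, $0$, and $t(t-12)/144$, respectively. For $\beta\geq5$, this difference multiplied by $9\beta(\beta-1)$ equals
\[
\Bigl(6\beta-20-\frac{25}\beta-\frac{15}{\beta-1}\Bigr)t^2-15t\geq\frac54t^2-15t\geq0.\qedhere
\]
\end{proof}

\section{Complete proof of Theorem~\ref{thm:main}}

Unless stated otherwise, repetitions are allowed and we write $E_n$ for $E_n^{\leq}$.

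\subsection{Maximizing tuples}
We use one external result: for a positive integer $T_0$, the tuple $(T_0+1,\ldots,T_{m-1}+1)$ is the only maximizing $m$-tuple for $1/T_0$ \cite[Theorem~5]{Nathanson}. Thus unit fractions, including $1$, are settled at $0$. We also need three simple facts.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} If $E_k(u)\leq1/s$ with $s\geq1$, then $E_n(u)\leq1/\iterPhi{(n-k)}(s)$ for $n\geq k$.
\item\label{M2} If $(x_1,\ldots,x_n)$ is maximizing for $u$, then $(x_{j+1},\ldots,x_n)$ is maximizing for $u_j$.
\item\label{M3} If $(x_1,\ldots,x_n)$ is maximizing for $u$, and $x_n\geq3$ or $u\leq1$, then $u_n\leq1/x_n$.
\end{enumerate}
For \ref{M1}, note that a greedy step from $1/t\leq1$ uses a denominator in $(t,t+1]$ and leaves an error at most $1/\Phi(t)$. This also shows that greedy denominators strictly increase. Fact \ref{M2} is immediate. In \ref{M3} with $x_n\geq3$, replacing $x_n$ by $x_n-1$ must bring the sum to at least $u$, so $u_n\leq1/(x_n(x_n-1))$. If $x_n=2$ and $u\leq1$, then $n=1$ and $u_1\leq1/2$.

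Call a tuple \emph{normal} if it contains none of the pairs $(3,3)$, $(3,4)$, $(3,5)$. These pairs have the same reciprocal sums as $(2,6)$, $(2,12)$, $(2,30)$; the same coincidences appear in \cite[Theorem~6]{Nathanson}.

\begin{lemma}\label{lem:normal}
Every maximizing tuple can be turned into a normal maximizing tuple by replacements that introduce only even denominators. A normal maximizing tuple satisfies
\begin{align*}
\sum_{i=1}^j\frac1{x_i}&\leq\frac{j+1}6\quad\text{for }j\geq1,\quad\text{if }x_1\geq3,\\
\sum_{i=1}^j\frac1{x_i}&\leq\frac{j+3}6\quad\text{for }j\geq2,\quad\text{if }x_2\geq3.
\end{align*}
\end{lemma}

\begin{proof}
Each of the three replacements lowers the number of entries equal to $3$, which proves the first claim.

A maximizing sum cannot be rewritten with fewer terms, since we could then add a small unit fraction to it. The identities $1/3+1/6=1/4+1/4=1/2$ and $3/5=1/2+1/10$ therefore exclude $(3,6)$, $(4,4)$, and $(5,5,5)$. So if $x_1=3$, then $x_2\geq7$. If $x_1\geq4$, then $x_2,x_3\geq5$ and $x_4\geq6$. The first inequality follows in both cases. The second follows from the first, after removing the initial $2$ if there is one.
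\end{proof}

\subsection{Slowly descending trajectories}
The following product--sum comparison is a variant of \cite[Lemma~10]{KT}, and its proof is Soundararajan's argument \cite{Soundararajan}.

\begin{lemma}\label{lem:comparison}
Let $0<x_1\leq\cdots\leq x_n$ and $\tilde x_1,\ldots,\tilde x_n>0$. Suppose that the inequality
\[
\sum_{i=1}^j\frac1{x_i}\leq\sum_{i=1}^j\frac1{\tilde x_i}
\]
holds for each $j$ such that $x_1\cdots x_j\leq\tilde x_1\cdots\tilde x_j$. Then it holds for $j=n$.
\end{lemma}

\begin{proof}
Let $r\in\{0,\ldots,n\}$ be the largest index with $x_1\cdots x_r\leq\tilde x_1\cdots\tilde x_r$. Then $\sum_{r<i\leq j}\log(x_i/\tilde x_i)>0$ for $r<j\leq n$. Since $1/x_i$ is nonincreasing, summation by parts gives
\[
\sum_{i=r+1}^n\Bigl(\frac1{\tilde x_i}-\frac1{x_i}\Bigr)\geq\sum_{i=r+1}^n\frac1{x_i}\log\frac{x_i}{\tilde x_i}\geq0.
\]
It remains to add the assumed inequality for $j=r$.
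\end{proof}

\begin{lemma}\label{lem:barrier}
Let $x_1\leq\cdots\leq x_n$ be positive integers with reciprocal sum below $u=P/Q$. Let $2\leq k\leq n$ and $L\geq1$ be integers, and put $\beta=\max\{L+2-k,1\}$. Suppose that positive reals $y_1,\ldots,y_k,\tau,s$ satisfy
\begin{gather}
\sum_{i=1}^j\frac1{x_i}\leq\sum_{i=1}^j\frac1{y_i}\quad\text{for }j<k,\qquad\sum_{i=1}^k\frac1{y_i}\leq u,\label{eq:caps}\\
\tau\geq\max\Bigl\{12,\ \frac Q\beta\,y_1\cdots y_k+y_k\Bigr\},\qquad s>\kappa(\beta)\tau.\label{eq:lead}
\end{gather}
If $u_n\leq1/\iterPhi{(n-k)}(s)$, then $C_j+j\leq L+1$ for some $j$ with $k\leq j\leq n$.
\end{lemma}

\begin{proof}
Suppose not. Then $C_j\geq\beta_j:=\max\{L+2-j,1\}$ for $k\leq j\leq n$. Decreasing $y_1$ preserves \eqref{eq:lead} and the first part of \eqref{eq:caps}, so we may assume that $\sum_{i=1}^k1/y_i=u$.

We construct real numbers $\tilde x_j$, with associated remainders $\tilde u_j$ and products $\tilde Q_j=Q\tilde x_1\cdots\tilde x_j$. For $j<k$ take $\tilde x_j=y_j$, so that $\tilde u_{k-1}=1/y_k$. For $j\geq k$ take
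\[
\tilde x_j:=\frac{1+\beta_j/\tilde Q_{j-1}}{\tilde u_{j-1}},\quad\text{which gives}\quad\tilde u_j=\frac{\beta_j}{\tilde Q_j}.
\]
If $j\geq k$ and $Q_j\leq\tilde Q_j$, then $u_j=C_j/Q_j\geq\tilde u_j$. For $j<k$ we have $u_j\geq\tilde u_j$ by \eqref{eq:caps}. Hence Lemma~\ref{lem:comparison} gives $u_n\geq\tilde u_n$.

The reciprocals $t_j=1/\tilde u_j$ satisfy
\[
t_k=\frac Q\beta\,y_1\cdots y_k+y_k\leq\tau,\qquad t_{j+1}=t_j+\frac{\beta_j}{\beta_{j+1}}\,t_j^2\quad\text{for }j\geq k.
\]
Let $\tau_j$ obey the same recursion with $\tau_k=\tau$. Then $\tau_j\geq\max\{t_j,12\}$. Lemma~\ref{lem:margin} shows inductively that $\iterPhi{(j-k)}(s)>\kappa(\beta_j)\tau_j$. Therefore $1/u_n\leq t_n<\iterPhi{(n-k)}(s)$, a contradiction.
\end{proof}

\subsection{Early descent of maximizing tuples}

\begin{lemma}\label{lem:descent}
Let $u=P/Q$ be reduced and not a unit fraction, and let $(x_1,\ldots,x_n)$ be a normal maximizing tuple with $n\geq\max\{6,6u\}$. If $u<1$, let $L=\ell$ be the least positive integer with $P\mid Q+\ell$. If $u>1$, let $L=Q$ and assume that $x_2\geq3$. Then $C_j+j\leq L+1$ for some $j$ with $1\leq j\leq n$.
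\end{lemma}

\begin{proof}
If $u<1$, put $a=G(u)$, so that $\ell=aP-Q$. If $x_1=a$, then $C_1=\ell$ and we are done. For $u<1$ we may thus assume that $x_1\geq a+1$. By \ref{M1} and Lemma~\ref{lem:barrier}, it suffices to find data satisfying \eqref{eq:caps}, \eqref{eq:lead}, and $E_k(u)\leq1/s$.

\smallskip
\emph{Case 1: $u\leq2/3$ and $u\neq4/9$.} Take $k=2$, so that $\beta=\ell$, and
\[
y_1=a+1,\qquad y_2=\frac{Q(a+1)}{P+\ell},\qquad\tau=y_2\Bigl(\frac{Q(a+1)}\ell+1\Bigr).
\]
Then $1/y_1+1/y_2=u$. We have $P>\ell$ and $\gcd(P,\ell)=1$. If $a=2$, the condition $u\leq2/3$ also gives $P\geq2\ell$. In all cases $Q\geq P+\ell$, so $y_2\geq3$ and $\tau\geq12$.

Let $\ell'\leq\ell$ be the unreduced numerator after two greedy steps. Note that $\ell'=\ell$ only if $\ell\mid Qa$, that is, only if $\ell\mid a^2$. We take for $s$ the reciprocal of the greedy two-term error,
\[
s=\frac{Qa}\ell\Bigl(\frac{Qa}{\ell'}+1\Bigr).
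\]
With $\mu=1+P/\ell$ and $\theta=a/(a+1)$, we obtain
\[
\frac s\tau=\mu\theta\,\frac{Qa/\ell'+1}{Q(a+1)/\ell+1}.
\]
We must show that this exceeds $\kappa(\ell)$. If $\ell=1$, then $s/\tau>\mu\theta^2\geq4/3$, as needed.

Let $\ell\geq2$. Then $\mu\geq2+1/\ell$, and $\mu\geq3+1/\ell$ if $a=2$. Considering $a=2$ and $a\geq3$ separately, we get
\[
\mu\theta>\frac32,\qquad\mu\theta^2\geq\frac98+\frac9{16\ell}.
\]
If $\ell'<\ell$, it follows that
\[
\frac s\tau\geq\min\Bigl\{\mu\theta,\ \frac{\mu\theta^2\ell}{\ell-1}\Bigr\}\geq\min\Bigl\{\mu\theta,\ \frac98+\frac{27}{16(\ell-1)}\Bigr\}>\kappa(\ell).
\]
If $\ell'=\ell$, then $\ell\mid a^2$ and $s/\tau>\mu\theta^2$. We check that $\mu\theta^2\geq\kappa(\ell)$.
\begin{itemize}
\item Let $a=2$. For $\ell=2$ we have $\mu\theta^2\geq14/9>3/2$, and for $\ell=4$ we have $\mu\theta^2\geq13/9>17/12$.
\item Let $a=3$. For $\ell=9$ we have $\mu\theta^2\geq19/16>32/27$. For $\ell=3$ we have $P\geq5$, since $u\neq4/9$, and so $\mu\theta^2\geq3/2$.
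\item Let $a\geq4$. Then $\mu\theta^2\geq32/25+16/(25\ell)$, which exceeds $\kappa(\ell)$ for $\ell=2$ and for $\ell\geq4$. For $\ell=3$ we have $a\geq6$, and so $\mu\theta^2\geq12/7$.
\end{itemize}

\smallskip
\emph{Case 2: $u=4/9$ or $2/3<u\leq3/2$.} We use Table~\ref{tab}. In every row $s>3\tau/2$, and $\sum1/y_i$ equals the left endpoint of the range.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|r|r}
range of $u$&$(y_1,\ldots,y_k)$&bound for $Q/\beta$&$\tau$&$s$\\\hline
$\{4/9\}$&$(4,6,36)$&$9/2$&$3924$&$8190$\\\hline
$(2/3,\,25/36]$&$(3,6,6)$&$6$&$654$&$992$\\
$(25/36,\,3/4]$&$(3,6,6,36)$&$8$&$31140$&$176820$\\
$(3/4,\,17/20]$&$(3,6,6,12)$&$6$&$7788$&$17556$\\
$(17/20,\,1)$&$(3,6,6,6,60)$&$6$&$233340$&$3263442$\\\hline
$(1,\,9/8]$&$(2,3,6)$&$8/7$&$330/7$&$72$\\
$(9/8,\,6/5]$&$(2,3,6,8)$&$5/3$&$488$&$930$\\
$(6/5,\,5/4]$&$(2,3,6,6,30)$&$4$&$25950$&$176820$\\
$(5/4,\,27/20]$&$(2,3,6,6,12)$&$4$&$10380$&$17556$\\
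$(27/20,\,3/2]$&$(2,3,6,6,6,60)$&$5$&$388860$&$3263442$
\end{tabular}
\medskip
\caption{Data for Lemma~\ref{lem:barrier}.}\label{tab}
\end{table}

For $u=4/9$ we have $L=3$, $\beta=2$, and $x_1\geq4$. Either $x_1=4$ and $x_2\geq6$, or $x_1\geq5$, so \eqref{eq:caps} holds. Also $E_1(u)=1/9$ and $\iterPhi{2}(9)=8190$.

In the other rows, \eqref{eq:caps} follows from Lemma~\ref{lem:normal}. Since $\beta\geq L/(k-1)$, we have $Q/\beta\leq(k-1)/(2u-1)$ for $u<1$, where $L=2P-Q$. For $u>1$ we have $Q/\beta\leq k-1$. In the first two rows with $u>1$ we use instead that $Q\geq1/(u-1)$, which gives $Q\geq8$ and $Q\geq5$, respectively. This explains the third column, and $\tau$ is computed from it by \eqref{eq:lead}.

The last column comes from \ref{M1}, starting from $E_1(u)\leq u-1/2$ for $u<1$ and from $E_2(u)\leq u-1$ for $u>1$. The only roundings used are $\Phi(36/7)>31$ and $\Phi(20/7)>11$.

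\smallskip
\emph{Case 3: $u>3/2$.} Take $k=\lfloor6u\rfloor-3\geq6$ and $(y_1,\ldots,y_k)=(2,3,6,\ldots,6)$. Lemma~\ref{lem:normal} gives \eqref{eq:caps}. Since $Q/\beta\leq k-1$, we may take $\tau=k\,6^{k-1}$.

Put $h=\lceil k/3\rceil+1$, so that $u<(k+4)/6\leq h/2+1/6$. If $u>h/2$, then $h$ halves leave an error below $1/6$. Otherwise at most $h-1$ halves leave an error in $(0,1/2]$. In both cases $E_h(u)\leq1/6$, so by \ref{M1} we may take $s=6^{2^{k-h}}$. For $k=6,7,8$ this equals $6^8,6^8,6^{16}$, and $s>3\tau/2$. Increasing $k$ by $3$ raises $s$ to the fourth power and multiplies $\tau$ by at most $324$. Hence $s>3\tau/2$ for all $k\geq6$.
\end{proof}

\subsection{Completion of the induction}

\begin{lemma}\label{lem:glue}
Let $u>0$ and $N\geq0$. Suppose that every sufficiently long normal maximizing tuple for $u$ has an index $j\leq N$ such that $u_j$ is settled at $N-j$. Then $u$ is settled at $N$.
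\end{lemma}

\begin{proof}
Take such a tuple, of length $n$, and write $E_{N-j}(u_j)=1/T_0$. Then $E_N(u)\leq1/T_0$, while \ref{M2} gives $E_n(u)=E_{n-j}(u_j)=1/T_{n-N}$. By \ref{M1}, we have $E_{N+m}(u)\leq1/T_m$ for $0\leq m\leq n-N$. A strict inequality here would give $E_n(u)<1/T_{n-N}$, again by \ref{M1}. So equality holds throughout. In particular $T_0$ does not depend on the tuple, and \ref{S1} follows.

By \ref{S2} for $u_j$, our tuple contains $T_1+1,\ldots,T_{n-N-1}+1$. These numbers are odd, so by Lemma~\ref{lem:normal} they occur in every maximizing $n$-tuple, normal or not. Finally, any maximizing $(N+m)$-tuple becomes a maximizing $n$-tuple, with $n$ large, when we adjoin $T_m+1,\ldots,T_{n-N-1}+1$. It must therefore already contain $T_1+1,\ldots,T_{m-1}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) First allow repetitions, and use induction on $p$. The case $p=1$ is that of unit fractions. If $p\geq2$, Lemma~\ref{lem:descent} gives, for each long normal maximizing tuple, an index $j\geq1$ with $C_j\leq\ell+1-j<p$. The reduced numerator of $u_j<1$ is at most $C_j$. By induction $u_j$ is settled at $C_j-1\leq\ell-j$, and Lemma~\ref{lem:glue} applies.

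To pass to distinct denominators we use Takenouchi's device \cite{Takenouchi}. Consider the lexicographically least maximizing $n$-tuple for $\lambda\leq1$. It cannot repeat $2$. It cannot repeat an even $x\geq4$, since the sum could then be shortened. It cannot repeat an odd $x$, since
\[
\frac2x=\frac1{(x+1)/2}+\frac1{x(x+1)/2}
\]
would give a lexicographically smaller tuple. Hence $R_n^<(\lambda)=R_n^{\leq}(\lambda)$. Maximizing tuples with distinct denominators are thus maximizing in both conventions, and \ref{S1} and \ref{S2} carry over.

(ii) Take a long normal maximizing tuple. Let $i\geq0$ be the largest integer such that its first $2i$ entries equal $2$. The remainder after these entries is $\lambda-i$.

Suppose that $\lambda-i\leq1$. If $\lambda$ is an integer, then $\lambda-i=1$ and $2i\leq N$. Otherwise $i=\lfloor\lambda\rfloor$, the numerator of $\lambda-i$ is at most $q-1$, and (i) shows that $\lambda-i$ is settled at $q-2=N-2i$.

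Suppose that $\lambda-i>1$, so that $i\leq\lfloor\lambda\rfloor-1$. Apply Lemma~\ref{lem:descent} to the remaining entries, which are maximizing for $\lambda-i$ by \ref{M2}. After $j\geq1$ further terms, the remainder has numerator at most $q+1-j$ over a denominator at least $2q$. By (i), it is settled at $q-j\leq N-2i-j$.

In both situations Lemma~\ref{lem:glue} applies. For noninteger $\lambda$, the inequality $N\leq p-1$ follows from $p\geq q\lfloor\lambda\rfloor+1$ and $(q-2)(\lfloor\lambda\rfloor-1)\geq0$.

(iii) Put $\eta=\lambda-\sum_{i=2}^K1/i$ and $Y=qK!$, so that $g=Y\eta$. We have $K\geq3$ and $\eta\leq1/(K+1)\leq1/4$. Also $Y\geq24$, because $K=3$ forces $\lambda\leq13/12$ and hence $q\geq12$.

Let $x_1<\cdots<x_n$ be any maximizing tuple with $n\geq N$. Apply Lemma~\ref{lem:barrier} with $k=K$, $L=N$, $\beta=g+3$, and
\[
(y_1,\ldots,y_K)=(2,3,\ldots,K,1/\eta),\qquad\tau=\frac1\eta\Bigl(\frac Y\beta+1\Bigr),\qquad s=\Phi(1/\eta).
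\]
Condition \eqref{eq:caps} holds since $x_i\geq i+1$. As $\beta\leq Y/4+3\leq Y/2$, we have $\tau\geq12$. Moreover,
\[
\frac s\tau=\frac{1+\eta}{1+\eta-3/\beta}>1+\frac{12}{5\beta}>\kappa(\beta).
\]
Comparison with $2,\ldots,K$ followed by the greedy denominators of $\eta$ gives $u_n\leq1/\iterPhi{(n-K)}(s)$. We obtain an index $j\geq K$ with $C_j+j\leq N+1$.

Now $x_ju_j=C_j/Q_{j-1}\leq\beta/Y<1$, so every denominator in any underapproximation of $u_j$ exceeds $x_j$. Consequently $(x_{j+1},\ldots,x_n)$ is maximizing for $u_j$, which by (i) is settled at $N-j$. Write $E_{N-j}(u_j)=1/T$. Then
\[
E^<_{N+m}(\lambda)\leq1/\iterPhi{m}(T)\quad\text{for all }m\geq0,\quad\text{with equality for }m=n-N.
\]
Applying this to any two maximizing tuples of lengths at least $N$ shows that they yield the same $T$. This proves \ref{S1}, and \ref{S2} is inherited from $u_j$.

It remains to check that appending $T_0+1,T_1+1,\ldots$ to a maximizing $N$-tuple respects the order of the denominators. In cases (i) and (ii) this follows from \ref{M3}, or is trivial if repetitions are allowed and $x_N=2$. In case (iii) it follows from $x_ju_j<1$ if $j=N$, and from \ref{M3} applied to $u_j$ if $j<N$.
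\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:unique}}

\subsection{Paths of least weight}
Let $Q\geq P$ be positive integers. A \emph{path} from $(P,Q)$ is a sequence of positive integers $(C_1,\ldots,C_n)$ for which the numbers $x_j$ in \eqref{eq:recursion}, with $C_0=P$ and $Q_0=Q$, are integers. Paths correspond to underapproximations of $P/Q$ with the denominators listed in an arbitrary order. The greedy path has nonincreasing entries, so its weight is at most $P^{2^{n-1}}$. A final segment of a path of least weight is again a path of least weight, from the pair $(C_j,Q_j)$ at which it starts.

\begin{lemma}\label{lem:least}
Fix $p$ and $n$. For all sufficiently large $q$, the path of every maximizing $n$-tuple for $p/q$ has the least weight among all paths of length $n$ from $(p,q)$.
\end{lemma}

\begin{proof}
Let $W^*\leq p^{2^{n-1}}$ be the least weight, and let $W$ and $\rho_j$ belong to a maximizing tuple. The factors $\rho_j$ of every path exceed $1$, so \eqref{eq:weight} gives
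\[
W\leq W^*\prod_{j=1}^n\rho_j^{2^{n-j}}.
\]
By \ref{M3}, we have $\rho_j=x_j\bigl(\sum_{i\geq j}1/x_i+u_n\bigr)\leq n+1$. Hence $W$, and with it each $C_j$, is bounded independently of $q$. But then $\rho_j=1+C_j/Q_{j-1}=1+O(1/q)$. For large $q$ we get $W<W^*+1$, and weights are integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By \ref{S2}, a maximizing tuple of length greater than $\ell+1$ consists of prescribed denominators together with a maximizing $(\ell+1)$-tuple. This proves the first assertion. For the second, by Lemma~\ref{lem:least} it suffices to show that the path of least weight of any given length is unique.

Suppose that there are two. Remove their common initial segment, and divide all numerators and the starting pair by the greatest common divisor of that pair. We may thus assume that they start from coprime $(P,Q)$ and have first entries $C_1<C_1'$. Their common length $n$ is at least $2$. With $e=2^{n-2}$, their common weight is
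\[
W=C_1^eV=(C_1')^eV',
\]
where $V$ and $V'$ are the weights of the remaining entries.

We have $C_1'=C_1+mP$ for some $m\geq1$, and $\gcd(C_1,P)=1$. So $d=\gcd(C_1,C_1')$ divides $m$, and $C_1'/d>P$. Since $(C_1'/d)^e$ divides $V$, we get $V>P^e$. On the other hand, comparison with greedy paths gives $V\leq C_1^e$ and $W\leq P^{2e}$. Hence $V^2\leq W\leq P^{2e}$, a contradiction.
\end{proof}

\subsection{Denominators close to $1$ at every prime}
For fixed positive integers $C_0,\ldots,C_n$, the recursion \eqref{eq:recursion} expresses $x_j$ and $Q_j$ as polynomials $x_j(Q)$ and $Q_j(Q)$ in $Q=Q_0$, with rational coefficients. We write
\[
y_j:=x_j(1),\qquad B_j:=Q_j(1)=y_1\cdots y_j,\qquad S_j:=\sum_{i=1}^j\frac1{y_i}.
\]
The $y_j$ are positive rationals, and
\begin{equation}\label{eq:shadow}
C_j=B_j(C_0-S_j).
\end{equation}

Let $\Z_\pi$ denote the $\pi$-adic integers, and let $v$ be the $5$-adic valuation. For $\xi\in\Z_5$, call $(C_0,\ldots,C_n)$ \emph{$\xi$-admissible} if $y_j\in\Z[1/5]$ and $x_j(\xi)\in\Z_5$ for all $j$. By the Chinese remainder theorem, there are positive integers $q_\nu\to\infty$ that converge to $\xi$ in $\Z_5$ and to $1$ in $\Z_\pi$ for each prime $\pi\neq5$. Only finitely many primes divide the denominators of the coefficients of the $x_j(Q)$. By continuity, a fixed sequence $(C_1,\ldots,C_n)$ is therefore, for large $\nu$, a path from $(C_0,q_\nu)$ if and only if $(C_0,\ldots,C_n)$ is $\xi$-admissible. Paths of least weight have bounded entries. So for large $\nu$, by Lemma~\ref{lem:least}, the path of every maximizing $n$-tuple for $p/q_\nu$ is $\xi$-admissible.

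\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(a)]
The case $p=2$ is clear, so let $p\geq3$. Take $\xi=1$ and $n=p-2$. A sequence is $1$-admissible exactly when all $y_j$ are integers, and then \eqref{eq:shadow} gives $C_j\geq p-j$. The sequence $C_j=p-j$ has $y_j=1$ for all $j$. For large $\nu$ it is therefore the path of the maximizing tuple for $p/q_\nu$, and $E_{p-2}(p/q_\nu)=2/Q_{p-2}(q_\nu)$. This denominator tends to $1$ in $\Z_2$, so it is eventually odd. Thus the error is not a unit fraction, and $n_1(p/q_\nu)=p-1$.
\end{proof}

\subsection{A $5$-adic perturbation}
For part (b) we keep the greedy numerators $p,p-1,p-2,\ldots$, but we prepare a shortcut at the numerator $13$. This requires a $5$-adic trajectory that ends away from $1$. It must also stay close to $1$ while the numerators are large, so that no earlier shortcut appears.

\begin{lemma}\label{lem:chain}
There are $\xi_c\in\Z_5$, $c\geq14$, with $\xi_{14}=3$, such that for all $c\geq15$
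\[
\frac{\xi_c-1}c\in\Z_5,\qquad\xi_{c-1}=\frac{\xi_c(\xi_c+c-1)}c,\qquad5^{v((c+1)(\xi_c-1))}\geq\frac{c^2}{5^6}.
\]
\end{lemma}

\begin{proof}
Put $m=c+1$, $z_m=\xi_c-1$, and $w_m=mz_m$. Then $w_{15}=30$, and the recursion becomes
\begin{equation}\label{eq:quadratic}
z_m^2+mz_m=w_{m-1}.
\end{equation}
We solve this successively for $m=16,17,\ldots$. If $v(w_{m-1})>2v(m)$, Hensel's lemma gives $\omega\equiv1\pmod5$ with $\omega+(w_{m-1}/m^2)\omega^2=1$. Then \eqref{eq:quadratic} has two roots in $\Z_5$: a \emph{small} one, with $w_m=\omega w_{m-1}$, and a \emph{large} one, with $w_m=-m^2-\omega w_{m-1}$.

Suppose that $i\geq0$, $5^{i+1}\mid U$, and $v(w_U)\geq2i+1$. A \emph{block of level $i$} continues the solution up to $U'=U+5^{i+1}$ as follows.
\begin{itemize}
\item For $U<m<U+4\cdot5^i$ we have $v(m)\leq i$, and we take the small root.
\item At $m=U+4\cdot5^i$ we take the large root. Then $w_m/5^{2i}\equiv-16\equiv4\pmod5$.
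\item For $U+4\cdot5^i<m<U'$ we have $v(m)<i$, and we take the small root. This preserves the last congruence.
\item At $m=U'$ we put $z_m=5^i\zeta$. After division by $5^{2i}$, equation \eqref{eq:quadratic} reads $\zeta^2\equiv4$ modulo $5$. By Hensel's lemma it has a solution $\zeta\equiv2\pmod5$.
\end{itemize}
Throughout the block $v(w_m)\geq2i$, and at its end $v(w_{U'})=v(U')+i$. Hence another block of level $i$ can follow. If $v(U')\geq i+3$, a block of level $i+1$ can follow instead.

Use level $0$ for $15\leq U<125$, and level $i\geq1$ for $5^{i+2}\leq U<5^{i+3}$. In a block of level $i$ we have $m\leq5^{i+3}$, so $5^{v(w_m)}\geq m^2/5^6$.

Finally, the first condition of the lemma is only an issue when $m\equiv1\pmod5$. The construction then gives $v(z_m)=v(w_m)\geq1$. So $z_m+m$ is a unit, and $z_m/(m-1)=z_{m-1}/(z_m+m)\in\Z_5$.
\end{proof}

\begin{lemma}\label{lem:noshortcut}
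There is an absolute constant $c_0\geq14$ with the following property. If $c>c_0$, the sequence $(c,C_1,\ldots,C_n)$ is $\xi_c$-admissible, and $(C_1,\ldots,C_n)$ has weight $W\leq c^{2^{n-1}}$, then $C_1=c-1$.
\end{lemma}

\begin{proof}
Suppose that $C_1\neq c-1$. We derive a contradiction for large $c$. All terms $o(1)$ refer to $c\to\infty$ and are uniform in the other data.

Since $x_1(\xi_c)-y_1=(\xi_c-1)/c\in\Z_5$, the number $y_1=(1+C_1)/c$ is an integer, and $y_1\geq2$. Let $r\leq n$ be the largest index such that $y_1,\ldots,y_r$ are integers, and put $\Pi=B_1\cdots B_{r-1}$. By \eqref{eq:shadow},
\[
B_j\geq2,\qquad(c-j)B_j\leq C_j\leq cB_j\qquad\text{for }1\leq j\leq r.
\]

\smallskip
\emph{Step 1: consequences of the weight bound.} Let $r'=\min\{r,\lfloor c/4\rfloor\}$. Then $C_j\geq3c/2$ for $1\leq j\leq r'$. The bound on $W$ forces $r'<n$ and $(3c/2)^{1-2^{-r'}}\leq c$, so $2^{r'}=O(\log c)$. Thus $r=r'<n$ and $r=O(\log\log c)$. The same bound gives
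\[
C_{r+1}\prod_{j=1}^rC_j^{2^{r+1-j}}\leq c^{2^{r+1}}.
\]
Inserting $C_j\geq(c-r)B_j$, we obtain
\begin{equation}\label{eq:cost}
\Pi^4B_r^2C_{r+1}\leq c^2(1-r/c)^{-2^{r+1}}\leq2c^2.
\end{equation}

\smallskip
\emph{Step 2: the denominator of $y_{r+1}$.} This denominator $D>1$ is a power of $5$. Put $\delta_j=Q_j(\xi_c)-B_j$. From \eqref{eq:recursion},
\[
\delta_{j+1}=\frac{\delta_j}{C_j}\bigl(Q_j(\xi_c)+B_j+C_{j+1}\bigr),\qquad x_{r+1}(\xi_c)-y_{r+1}=\frac{\delta_r}{C_r}.
\]
The bracket lies in $\Z_5$ for $j<r$. Hence $v(D)\leq\sum_{j=0}^rv(C_j)-v(\xi_c-1)$. Set $C_{-1}=c+1$, $B_{-1}=1$, and $S_{-1}=-1$, which is consistent with \eqref{eq:shadow}, and let $F_j=5^{v(C_j)}$. By Lemma~\ref{lem:chain},
\[
D\leq5^6c^{-2}F_{-1}F_0\cdots F_r.
\]

For $-1\leq i<j\leq r$, equation \eqref{eq:shadow} shows that
\[
\frac{B_j}{B_i}\,C_i-C_j=B_j(S_j-S_i)
\]
is a positive integer not exceeding $(j+1)B_j$. Therefore
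\begin{equation}\label{eq:gcd}
\min\{F_i,F_j\}\leq(j+1)B_j.
\end{equation}
Let $F=\max_{-1\leq i<r}F_i$ and $H=F_r$. Applying \eqref{eq:gcd} successively for $j=0,\ldots,r-1$, each time with $F_i$ the largest earlier value, gives $F_{-1}\cdots F_{r-1}\leq r!\,\Pi F$. Since $r!=c^{o(1)}$,
\begin{equation}\label{eq:D}
D\leq c^{-2+o(1)}\,\Pi FH.
\end{equation}

\smallskip
\emph{Step 3: reduction to an extreme case.} We have $\min\{F,H\}\leq(r+1)B_r$ by \eqref{eq:gcd}, and $\max\{F,H\}\leq(c+1)B_r$. Thus
\[
1<D\leq c^{-1+o(1)}\,\Pi B_r^2.
\]
In particular $\Pi^3B_r\geq c^{1/2-o(1)}$, so \eqref{eq:cost} gives $\Pi B_rC_{r+1}\leq c^{3/2+o(1)}$. On the other hand,
\begin{equation}\label{eq:exit}
B_r+C_{r+1}=y_{r+1}C_r\geq\frac{C_r}D\geq\frac{c^{2-o(1)}}{\Pi B_r}.
\end{equation}
It follows that $\Pi B_r^2\geq c^{2-o(1)}$. Returning to \eqref{eq:cost}, we find that
\[
\Pi=c^{o(1)},\qquad C_{r+1}=c^{o(1)},\qquad B_r=c^{1+o(1)}.
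\]
Now the first inequality in \eqref{eq:exit} gives $D\geq c^{1-o(1)}$, and \eqref{eq:D} gives $FH\geq c^{3-o(1)}$. Since $F\leq(c+1)\Pi$ and $H\leq cB_r$, we conclude that
\[
F=c^{1+o(1)},\qquad H=c^{2+o(1)}.
\]

\smallskip
\emph{Step 4: the extreme case is impossible.} Choose $i<r$ with $F_i=F$, and define the integers
\[
Z=\frac{B_{r-1}}{B_i}\,C_i,\qquad A=B_{r-1}(S_{r-1}-S_i)\geq0,\qquad M=Ay_r+B_{r-1}.
\]
By Step 3, we have $Z\leq c^{1+o(1)}$, $A\leq c^{o(1)}$, and $M\leq c^{1+o(1)}$. Also $C_{r-1}=Z-A$, so $C_r=y_rC_{r-1}-B_{r-1}=y_rZ-M$. As $F$ divides both $Z$ and $C_r$, it divides $M$. Finally,
\[
B_{r-1}Z+AM=MZ-AC_r.
\]
The left side is a positive integer of size at most $c^{1+o(1)}$. The right side is divisible by $\min\{F^2,H\}=c^{2+o(1)}$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(b)]
Take an integer $c_0$ as in Lemma~\ref{lem:noshortcut}. We may assume that $p>c_0$. Choose $q_\nu$ as above with $\xi=\xi_p$, and let $\nu$ be large.

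Consider the sequence $C_j=p-j$ for $0\leq j\leq p-11$. It has $y_j=B_j=1$, and $Q_j(\xi_p)=\xi_{p-j}$ for $j\leq p-14$. It is $\xi_p$-admissible by Lemma~\ref{lem:chain} and because $14,13,12$ are prime to $5$. Being decreasing, it is the greedy path from $(p,q_\nu)$. In particular $q_\nu\equiv1\pmod p$.

We claim that the greedy tuple of length $n=p-c_0$ is maximizing. The path of a maximizing $n$-tuple is $\xi_p$-admissible and has least weight. Suppose that its first $j<n$ entries are the greedy ones, and put $c=p-j>c_0$. Since $Q_j(1)=1$ and $Q_j(\xi_p)=\xi_c$, the sequence $(c,C_{j+1},\ldots,C_n)$ is $\xi_c$-admissible. The weight of $(C_{j+1},\ldots,C_n)$ is at most that of the greedy continuation, hence at most $c^{2^{n-j-1}}$. Lemma~\ref{lem:noshortcut} gives $C_{j+1}=c-1$, and the claim follows by induction.

However, the greedy tuple of length $p-11$ is not maximizing. After $p-13$ greedy steps we reach a pair $(13,Q')$ with
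\[
Q'\equiv1\pmod{13},\qquad Q'\equiv\frac{3\cdot16}{14}\equiv7\pmod{25}.
\]
So $x=(Q'+25)/13$ is an integer, and $Q'x\equiv49/13\equiv-2\pmod{25}$. Thus $(25,2)$ is a path from $(13,Q')$. Its weight $50$ is smaller than the weight $132$ of the greedy path $(12,11)$, and Lemma~\ref{lem:least} applies.

If we had $n_0(p/q_\nu)\leq p-c_0$, the greedy sum would remain best at all lengths beyond $p-c_0$, including $p-11$. Hence $n_0(p/q_\nu)>p-c_0$.
\end{proof}

\section{Elaboration of Example~\ref{ex:five}}

We have $q\equiv1\pmod{40}$ and $q\equiv7\pmod9$. Every path from $(5,q)$ has $C_1\equiv4\pmod5$.

If $C_1=4$, then $x_1=(q+4)/5$ is congruent to $1$ modulo $8$ and to $4$ modulo $9$. So $Q_1\equiv1\pmod{72}$, and $C_2\equiv3\pmod4$. If $C_2=3$, then $Q_2\equiv1\pmod{18}$, and $C_3\equiv2\pmod3$. If $C_3=2$, then $Q_3$ is odd. Hence the greedy path is $(4,3,2,1)$, and every path of length $3$ starting with $4$ has weight at least $4^2\cdot3\cdot2=96$.

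If $C_1=9$, then $x_1\equiv5\pmod9$ and $Q_1\equiv-1\pmod9$. So $(9,1,1)$ is a path. Its weight is $81$, and every other path of length $3$ with $C_1\geq9$ has larger weight. By Lemma~\ref{lem:least}, it gives $R_3(5/q)$ when $q$ is large.

Its greedy extension $(9,1,1,1)$ has weight $9^4=6561$, whereas $(4,3,2,1)$ has weight $4^4\cdot3^2\cdot2=4608$. By Lemma~\ref{lem:least} again, $R_4(5/q)$ is not the greedy extension of $R_3(5/q)$. Thus $n_0(5/q)\geq4$, and Theorem~\ref{thm:main} gives equality.

\section*{Declaration of AI usage}
This paper was written by an AI system. The proofs do not rely on computer calculations, and all numerical values can be checked by hand.

\begin{thebibliography}{99}

\bibitem{Chu} H.~V. Chu, \emph{A threshold for the best two-term underapproximation by Egyptian fractions}, Indag. Math. \textbf{35} (2024), 350--375. arXiv:2306.12564.

\bibitem{Curtiss} D.~R. Curtiss, \emph{On Kellogg's Diophantine problem}, Amer. Math. Monthly \textbf{29} (1922), 380--387.

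\bibitem{Erdos} P. Erd\H{o}s, \emph{On the integer solutions of the equation $1/x_1+\cdots+1/x_n=a/b$} (in Hungarian), Mat. Lapok \textbf{1} (1950), 192--210.

\bibitem{ErdosGraham} P. Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monogr. Enseign. Math. 28, Geneva, 1980.

\bibitem{Graham} R.~L. Graham, \emph{Paul Erd\H{o}s and Egyptian fractions}, in: Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. 25, 2013, 289--309.

\bibitem{Kovac} V. Kova\v{c}, \emph{On eventually greedy best underapproximations by Egyptian fractions}, J. Number Theory \textbf{268} (2025), 39--48. arXiv:2406.07218.

\bibitem{KT} V. Kova\v{c} and Q. Tang, \emph{Eventually greedy best Egyptian underapproximations of rational numbers via optimal control}, arXiv:2607.28387 (2026).

\bibitem{LiTang} Z. Li and Q. Tang, \emph{On a conjecture of Erd\H{o}s and Graham about the Sylvester's sequence}, arXiv:2503.12277 (2025).

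\bibitem{Mays} M.~E. Mays, \emph{A worst case of the Fibonacci--Sylvester expansion}, J. Combin. Math. Combin. Comput. \textbf{1} (1987), 141--148.

\bibitem{Nathanson} M.~B. Nathanson, \emph{Underapproximation by Egyptian fractions}, J. Number Theory \textbf{242} (2023), 208--234. arXiv:2202.00191.

\bibitem{Soundararajan} K. Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247 (2005).

\bibitem{Takenouchi} T. Takenouchi, \emph{On an indeterminate equation}, Proc. Phys.-Math. Soc. Japan (3) \textbf{3} (1921), 78--92.

\end{thebibliography}

\end{document}
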